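\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Level sets for $k$-free numbers]{Level sets and moments of exponential sums\\ over $k$-free numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Keil's moment estimates for the exponential sum
over $k$-free numbers. The same argument finds the order of magnitude of the critical moment.
\end{abstract}

\maketitle

\section{Introduction} \label{Intro}

The $k$-free numbers are close to being periodic, and so their exponential sum is rarely large.
We determine how rarely, and read off all of its moments from the answer.
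Fix an integer $k \geq 2$. Let $\mu_k(n) = 1$ if the integer $n$ is not divisible by the $k$-th power
of a prime, and $\mu_k(n) = 0$ otherwise. With $e(x) = \exp(2\pi i x)$, an integer $N \geq 2$ and $p \geq 0$, put
\begin{align*}
S_k(\alpha) = \sum_{n=1}^N \mu_k(n) e(\alpha n) \qquad \mbox{and} \qquad
I_k(p) = \int_0^1 |S_k(\alpha)|^p \, d\alpha.
\end{align*}
The study of $I_k(1)$ began with Br\"udern, Granville, Perelli, Vaughan and Wooley \cite{BGPVW},
and Balog and Ruzsa \cite{BR} showed that $I_k(1) \asymp N^{1/(k+1)}$.
Here $f \asymp g$ stands for $f \ll g \ll f$ in Vinogradov's notation.
Using their theorem, Keil \cite[Theorem 1.2]{Ke} found the order of $I_k(p)$ for every $p \neq 1+1/k$, and proved
\begin{align*}
N^{1/k} \log N \ll I_k(1+1/k) \ll N^{1/k} (\log N)^2.
\end{align*}
He conjectured that the lower bound is sharp. Doyle confirmed the analogue over $\mathbb{F}_q[t]$ in \cite{D1},
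and for the integers he lowered the exponent of the logarithm from $2$ to $2-1/k$ in \cite{D2}.

We prove Keil's theorem in the following form, which includes his conjecture.

\begin{theorem} \label{main-Thm}
Let $k \geq 2$ and $N \geq 2$. With constants depending only on $k$ and $p$,
\begin{align*}
I_k(p) \asymp \left\{ \begin{array}{ll}
N^{p-1} & \mbox{if } p > 1+1/k,\\
N^{1/k} \log N & \mbox{if } p = 1+1/k,\\
N^{p/(k+1)} & \mbox{if } 0 \leq p < 1+1/k.
\end{array} \right.
\end{align*}
\end{theorem}

The three cases come from integrating a single estimate for the distribution function
\begin{align*}
W(\lambda) = \meas\{\alpha \in [0,1] : |S_k(\alpha)| > \lambda\}.
\end{align*}

\begin{theorem} \label{level-Thm}
There is a constant $c = c(k) > 0$ such that for $N \geq 2$ and $0 < \lambda \leq cN$,
\begin{align*}
W(\lambda) \asymp \min\big(1, N^{1/k} \lambda^{-1-1/k}\big).
\end{align*}
The upper bound holds for all $\lambda > 0$, and the constants depend only on $k$.
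\end{theorem}

The proofs in \cite{Ke} and \cite{D2} treat the three ranges of $p$ separately.
For the upper bounds they cut $S_k$ into dyadic pieces, interpolate each piece and recombine them by H\"older's inequality.
Below the critical point each piece also needs its own smoothing and a mean square estimate in short intervals.
We cut $S_k$ into two pieces, and apply Kolmogorov's inequality to one and Chebyshev's to the other.

For the lower bounds, \cite{Ke} combines an evaluation of $S_k$ on major arcs with the theorem of Balog and Ruzsa.
We assume neither. We do keep the framework of Balog and Ruzsa, as presented by Sun \cite{Sun}:
the Fej\'er kernel, the arcs around the fractions $a/d^k$ and the count of close pairs of fractions are theirs.
They bound the smoothed sum from below pointwise, on sets where one denominator dominates all the others.
We replace this step by an exact identity, integrate over the arcs with multiplicity, and subtract the overlap.

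\section{Preparation and Lemmata} \label{Prep}

Until Section \ref{Mom}, all constants depend at most on $k$. Integrals without limits are over $\T = \R/\Z$,
and $\|\alpha\|$ is the distance from $\alpha$ to $0$ in $\T$. Discarding the multiples of each $d^k > 1$ shows that
\begin{align} \label{density}
\sum_{1 \leq n \leq x} \mu_k(n) \geq (2-\zeta(2)) \lfloor x \rfloor \geq x/6 \qquad (x \geq 1).
\end{align}
Let $G_d \subset \T$ be the group of the $d^k$ fractions $a/d^k$. For real $y > 0$ and $n \in \Z$ write
$\mu_k(n) = a_y(n) + b_y(n)$, where
\begin{align} \label{def-ay}
a_y(n) = \sum_{\substack{d \leq y\\ d^k | n}} \mu(d)
= \sum_{d \leq y} \frac{\mu(d)}{d^k} \sum_{\theta \in G_d} e(\theta n).
\end{align}
Since $\mu_k(0) = 0$, we have $|b_y(0)| \leq y$. For $n \neq 0$ the identity $\mu_k(n) = \sum_{d^k|n} \mu(d)$
shows that $b_y(n)$ is the sum of $\mu(d)$ over all $d > y$ with $d^k|n$.

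We need one estimate for each piece. The one for $b_y$ goes back to \cite{BR}; see also \cite[Lemma 2.1]{Ke}.

\begin{lemma} \label{L2-est}
For every $y > 0$ we have $\sum_{n=1}^N b_y(n)^2 \ll N y^{1-k}$.
\end{lemma}

\begin{proof}
The sum is at most $2N \sum_{y < d \leq r} \operatorname{lcm}(d,r)^{-k}$.
Put $d = gu$ and $r = gv$ with $g = \gcd(d,r)$. As $\sum_{g > x} g^{-k} \ll x^{1-k}$ for all $x > 0$,
we get the bound
\[
2N \sum_{u \leq v} (uv)^{-k} \sum_{g > y/u} g^{-k}
\ll N y^{1-k} \sum_{u \leq v} u^{-1} v^{-k} \ll N y^{1-k}. \qedhere
\]
\end{proof}

The exponential sum over $a_y$ is a combination of Dirichlet kernels, and an $L^1$-estimate for these kernels
costs a factor $\log N$. The key point for the upper bounds is that a level set estimate costs nothing.
This is a case of Kolmogorov's inequality \cite{Ko}. We include a version of the classical proof
by harmonic functions (compare \cite[Chapter III]{Ka}).

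\begin{lemma} \label{weak-est}
Let $a(n) = \sum_j w_j e(\theta_j n)$ be a finite sum with $\theta_j \in \T$, $w_j \in \C$ and $\sum_j |w_j| \leq y$.
Then for every $\lambda > 0$,
\begin{align*}
\meas\Big\{\alpha \in \T : \Big|\sum_{n=1}^N a(n) e(\alpha n)\Big| > \lambda \Big\} \ll \frac{y}{\lambda}.
\end{align*}
\end{lemma}

\begin{proof}
With $z = e(\alpha)$, the geometric series gives, for all but finitely many $\alpha$,
\begin{align*}
\sum_{n=1}^N a(n) z^n = z \sum_j \frac{w_j e(\theta_j)}{1 - e(\theta_j) z}
- z^{N+1} \sum_j \frac{w_j e((N+1)\theta_j)}{1 - e(\theta_j) z}.
\end{align*}
Split the numerators into real and imaginary parts, and these by sign. It then suffices to bound the level sets
of eight functions of the form $f(z) = \sum_j v_j/(1 - e(\theta_j)z)$ with $v_j \geq 0$ and $f(0) \leq y$.

Away from its poles, $f$ has non-negative real part on $|z| \leq 1$. The rational function $g = f/(f+\lambda)$
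is therefore bounded by $1$ there, so it has no pole in the closed disc. Moreover,
\begin{align*}
\re g = \frac{|f|^2 + \lambda \re f}{|f|^2 + 2\lambda \re f + \lambda^2}
\end{align*}
is non-negative, and it is at least $1/2$ where $|f| > \lambda$. By the mean value property,
\[
\meas\{\alpha : |f(e(\alpha))| > \lambda\} \leq 2 \int \re g(e(\alpha)) \, d\alpha = 2g(0) \leq 2y/\lambda. \qedhere
\]
\end{proof}

\section{Upper Bounds} \label{UB}

If $|S_k(\alpha)| > \lambda$, then the exponential sum over $a_y$ or the one over $b_y$ exceeds $\lambda/2$ in modulus.
The coefficients in \eqref{def-ay} have absolute sum at most $y$, so Lemma \ref{weak-est} applies to the first.
For the second we use Chebyshev's inequality, Parseval's identity and Lemma \ref{L2-est}. Together they give
\begin{align*}
W(\lambda) \ll \frac{y}{\lambda} + \frac{N y^{1-k}}{\lambda^2}.
\end{align*}
The choice $y = (N/\lambda)^{1/k}$ yields
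\begin{align} \label{upper}
W(\lambda) \ll N^{1/k} \lambda^{-1-1/k} \qquad (\lambda > 0).
\end{align}
As $W(\lambda) \leq 1$, this is the upper bound in Theorem \ref{level-Thm}.

\section{Lower Bounds} \label{LB}

Let $y \geq 1$ be such that $\delta := y^{k+1}/N \leq 1$. We will find a set of measure at most $\delta$ on which
a smoothed form of $S_k$ has mass $\gg y$, provided $\delta$ is small. The Fej\'er kernel
\begin{align*}
F(\alpha) = \sum_{|n| \leq N} \Big(1 - \frac{|n|}{N}\Big) e(\alpha n)
\end{align*}
satisfies $0 \leq F(\alpha) \ll N(1 + N\|\alpha\|)^{-2}$ and $\int F = 1$. The smoothed sum is the convolution
\begin{align*}
V(\alpha) = (F * 2\re S_k)(\alpha) = \sum_{|n| \leq N} \Big(1 - \frac{|n|}{N}\Big) \mu_k(n) e(\alpha n).
\end{align*}
Let $B$ be the same sum with $b_y$ in place of $\mu_k$. From \eqref{def-ay} we get
\begin{align} \label{V-split}
|V| \leq P + |B|, \qquad \mbox{where} \qquad
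P(\alpha) = \sum_{d \leq y} d^{-k} \sum_{\eta \in G_d} F(\alpha - \eta),
\end{align}
while Lemma \ref{L2-est} and $|b_y(0)| \leq y$ give
\begin{align} \label{B-est}
\int |B|^2 \ll y^2 + N y^{1-k} \ll y^2/\delta.
\end{align}

On the arc $J = \{\beta \in \T : \|\beta\| \leq 1/(6N)\}$ we have $\cos(2\pi \beta n) \geq 1/2$ for $|n| \leq N$.
Hence, using \eqref{density} with $x = N/2$,
\begin{align} \label{peak}
F(\beta) \geq N/2 \qquad \mbox{and} \qquad V(\beta) \gg N \qquad (\beta \in J).
\end{align}
Let $\Theta = \bigcup_{d \leq y} G_d$, and let $E$ be the union of the arcs $\theta + J$ with $\theta \in \Theta$.
Then $\meas E \leq \delta$. The multiplicity and the overlap of these arcs are
\begin{align*}
M(\alpha) = \sum_{\theta \in \Theta} 1_J(\alpha - \theta) \qquad \mbox{and} \qquad
R = M - 1_E = \max(M-1,0).
\end{align*}

We first integrate with multiplicity. Here we use that $\mu_k$ vanishes on the multiples of every $d^k > 1$,
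an idea that appears for $k = 2$ in \cite{BR0} and \cite{EJLT}. We use it through an analogue of the
classical formula $c_q(n) = \mu(q)$ for Ramanujan sums with $\gcd(n,q) = 1$.

\begin{lemma} \label{mass}
We have $\int M|V| \gg y$.
\end{lemma}

\begin{proof}
Let $G_d^*$ consist of the points of $G_d$ that lie in no $G_r$ with $r < d$.
Since $G_d \cap G_r = G_{\gcd(d,r)}$, the group $G_d$ is the disjoint union of the $G_r^*$ with $r|d$.
If $n$ is $k$-free, then $\sum_{\theta \in G_d} e(\theta n)$ equals $1$ for $d = 1$ and $0$ for $d > 1$.
M\"obius inversion gives $\sum_{\theta \in G_d^*} e(\theta n) = \mu(d)$. Only $k$-free $n$ occur in $V$, so
\begin{align*}
\sum_{\theta \in G_d^*} V(\theta + \beta) = \mu(d) V(\beta).
\end{align*}
The sets $G_d^*$ with $d \leq y$ partition $\Theta$. By \eqref{peak} and the case $k = 2$ of \eqref{density},
\[
\int M|V| = \sum_{d \leq y} \int_J \sum_{\theta \in G_d^*} |V(\theta + \beta)| \, d\beta
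\geq \sum_{d \leq y} |\mu(d)| \int_J V \gg y. \qedhere
\]
\end{proof}

Next we bound the contribution of the overlap. The count of pairs in the proof is the one
behind the quasi-orthogonality lemma of Balog and Ruzsa (see \cite[Section 4]{Sun}).

\begin{lemma} \label{overlap}
We have $\int R|V| \ll \delta^{1/2} y$.
\end{lemma}

\begin{proof}
Deleting one arc lowers $M$ by at most one. So for every $\eta \in \Theta$ we have
$R(\alpha) \leq \sum_{\theta \in \Theta \setminus \{\eta\}} 1_J(\alpha - \theta)$. Also
\begin{align*}
\int 1_J(\alpha - \theta) F(\alpha - \eta) \, d\alpha \ll (1 + N\|\theta - \eta\|)^{-2},
\end{align*}
and therefore
\begin{align*}
\int RP \ll \sum_{d,r \leq y} d^{-k}
\sum_{\substack{\theta \in G_r,\ \eta \in G_d\\ \theta \neq \eta}} (1 + N\|\theta - \eta\|)^{-2}.
\end{align*}
The homomorphism $(\theta,\eta) \mapsto \theta - \eta$ maps $G_r \times G_d$ onto the group of fractions $a/q$
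for some $q$, and takes each value $(rd)^k/q$ times. The value $0$ is excluded, so the inner sum is at most
\begin{align*}
\frac{2(rd)^k}{q} \sum_{a \geq 1} \Big(1 + \frac{Na}{q}\Big)^{-2}
\leq 2(rd)^k \int_0^\infty \frac{dx}{(1+Nx)^2} = \frac{2(rd)^k}{N}.
\end{align*}
Thus $\int RP \ll \delta y$. By \eqref{peak} we have $1_J \leq 2F/N$, which gives $R \leq M \leq 2y^k P/N$ and so
\begin{align*}
\int R^2 \leq \frac{2y^k}{N} \int RP \ll \delta^2.
\end{align*}
Now \eqref{V-split}, \eqref{B-est} and the Cauchy--Schwarz inequality show that
\[
\int R|V| \leq \int RP + \Big(\int R^2\Big)^{1/2} \Big(\int |B|^2\Big)^{1/2}
\ll \delta y + \delta^{1/2} y. \qedhere
\]
\end{proof}

Since $1_E = M - R$, the two lemmata provide constants $c_1, \delta_0 \in (0,1/7]$ such that
$\int_E |V| \geq 4c_1 y$ whenever $y \geq 1$ and $\delta \leq \delta_0$.
To return to $S_k$, note that for any $\lambda > 0$,
\begin{align*}
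|V| \leq 2F * |S_k| \leq 2\lambda + 2F * \max(|S_k| - \lambda, 0).
\end{align*}
Integration over $E$ gives
\begin{align*}
2c_1 y \leq \lambda\delta + \int \max(|S_k| - \lambda, 0) = \lambda\delta + \int_\lambda^\infty W(t) \, dt.
\end{align*}
Choose $y = (c_1 N/\lambda)^{1/k}$, so that $\lambda\delta = c_1 y$. The conditions $y \geq 1$ and
$\delta \leq \delta_0$ then say that
\begin{align} \label{range}
C N^{1/(k+1)} \leq \lambda \leq c_1 N, \qquad \mbox{where } C = c_1 \delta_0^{-k/(k+1)}.
\end{align}
For such $\lambda$ and any $K \geq 1$, the monotonicity of $W$ and \eqref{upper} give
\begin{align*}
c_1 y \leq \int_\lambda^\infty W(t) \, dt \leq K\lambda W(\lambda) + O(K^{-1/k} y).
\end{align*}
Taking for $K$ a large constant, we obtain $W(\lambda) \gg y/\lambda \gg N^{1/k} \lambda^{-1-1/k}$.

If the range \eqref{range} is non-empty, every smaller $\lambda$ satisfies $W(\lambda) \geq W(CN^{1/(k+1)}) \gg 1$.
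The range is empty for only finitely many $N$. For these, $W(\lambda) \geq W(N/7) > 0$ when $\lambda \leq c_1N$,
because $S_k$ is continuous and $S_k(0) \geq N/6$. This proves Theorem \ref{level-Thm} with $c = c_1$.

\section{Moment Bounds for all $p$} \label{Mom}

The case $p = 0$ of Theorem \ref{main-Thm} is trivial. For $p > 0$ we have
\begin{align*}
I_k(p) = p \int_0^N \lambda^{p-1} W(\lambda) \, d\lambda
\geq p\,c^p \int_0^N \lambda^{p-1} W(c\lambda) \, d\lambda.
\end{align*}
Insert the upper bound of Theorem \ref{level-Thm} in the first integral and the lower bound in the second.
With $D = N^{1/(k+1)}$ this gives
\begin{align*}
I_k(p) \asymp \int_0^N \lambda^{p-1} \min\big(1, N^{1/k}\lambda^{-1-1/k}\big) \, d\lambda
= \frac{D^p}{p} + N^{1/k} \int_D^N \lambda^{p-1-1/k} \, \frac{d\lambda}{\lambda}.
\end{align*}
Since $N/D = N^{k/(k+1)} \geq 2^{2/3}$, the right hand side has order $N^{p-1}$, $N^{1/k}\log N$ or $D^p$
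according as $p$ is greater than, equal to or less than $1+1/k$. This is Theorem \ref{main-Thm}. \qed

\end{document}
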